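# Stable Matching as a Curvature Flow:

Claude

*Autonomous unpublished manuscript*

## Regularity and Sorting in Multidimensional Markets

**Abstract.** We determine the structure of stable matchings when types are multidimensional. Under an ordinal twist condition, every stable matching is deterministic, whether or not preferences are aligned. With aligned, nondegenerate preferences and smooth populations, it is a $C^\infty$ diffeomorphism outside a closed null set, and the frontier between matched and unmatched agents moves by an explicit curvature flow. No convexity is required. In a planar market with equal constant densities, the flow is curve shortening. It follows that spatial markets sort negatively in exactly one direction. It also follows that, in dimension two or more, a stable matching generically maximizes no smooth separable welfare function, even locally.

## 1 Introduction

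When partners can exchange money, multidimensional matching is well understood. The equilibrium is an optimal transport map, it solves a Monge–Ampère equation, and it is smooth outside a closed null set. Without money, a stable matching is defined only by the absence of blocking pairs. That condition supplies no prices, and it is not clear that it forces any regularity. This paper shows that it does.

Echenique, Root and Sandomirskiy (2024), henceforth ERS, study aligned markets, in which one function $U(x,y)$ represents the preferences of both sides. They obtain stable matchings as limits of optimal transport plans for the Atkinson objective $\int e^{\alpha U}$ as $\alpha\to+\infty$. They solve the limit problem on the line, and find that almost identical agents can receive very different utilities. In higher dimensions their structural results concern finite $\alpha$, and the limit is left open.

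Our main result describes that limit in every dimension. Each stable matching of a smooth, twisted, nondegenerate aligned market is a smooth one-to-one map between open sets of full measure (Theorem 2). The jumps found by ERS are thus confined to a closed null set. Elsewhere, the surfaces of equal utility solve a parabolic Monge–Ampère equation. The first step of the argument, that stable matchings are deterministic, does not need alignment (Theorem 1).

The equation has economic content. Away from the jumps, stability magnifies utility differences between similar agents, by factors on the two sides whose reciprocals sum to one (Corollary 1). Moreover, the agreement between stability and welfare that ERS find in simple markets on the line disappears in higher dimensions. For generic populations, every open set of types can be rematched so as to raise any given smooth separable welfare function (Theorem 3).

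**Related literature.** The closest work besides ERS is Pęski (2011), who derives partial differential equations for stable matchings that are assumed to be differentiable. Our task is to derive differentiability from stability. Greinecker and Kah (2021) prove that stable matchings of continuum populations exist. Hoffman, Holroyd and Peres (2006) and Galichon, Ghelfi and Henry (2023) study spatial markets with one discrete side.

For matching with transfers, determinism under a twist condition goes back to Brenier (1991) and Gangbo and McCann (1996); see also Chiappori, McCann and Pass (2016). Our proof of Theorem 1 is in the spirit of the duality-free argument of Champion, De Pascale and Juutinen (2008). Smoothness of optimal maps requires convexity conditions (Caffarelli, 1992; Ma, Trudinger and Wang, 2005). Without them, Figalli and Kim (2010) and De Philippis and Figalli (2015) prove smoothness outside a closed null set.

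Theorem 2 is the counterpart of that result for stability, and we borrow its plan of magnifying a point of twice differentiability. It does not follow by letting $\alpha\to\infty$, because the equation degenerates in the limit. We use instead Wang's (2013) parabolic version of the small perturbation theorem of Savin (2007). Curvature flows also appear in a different transport problem (Bogachev and Kolesnikov, 2009) and in convex hull peeling (Calder and Smart, 2020).

## 2 Motivation

Riders fill one region of a city and drivers fill an adjacent one, with the same constant density. Everyone prefers a closer partner. Grow a disc of radius $\ell$ around each agent, and match a rider with a driver as soon as their discs touch. This greedy process produces a stable matching.

Suppose for a moment that the points where discs touch form a smooth curve, with curvature $\kappa$ and normal speed $\mathcal V$. The riders and drivers being matched lie on the two parallel curves at distance $\ell$. These have length elements $1-\ell\kappa$ and $1+\ell\kappa$, and they recede at speeds $1+\mathcal V$ and $1-\mathcal V$. Equal masses must be matched, so
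$$(1+\mathcal V)(1-\ell\kappa)=(1-\mathcal V)(1+\ell\kappa),\qquad\text{that is,}\qquad \mathcal V=\ell\kappa .$$
In the time variable $\ell^2/2$, this is curve-shortening flow.

This calculation is only heuristic. The frontiers can have corners. They can also lose contact and wait, so one cannot assume that either solves the equation, even weakly.

Two observations repair the argument. First, neither frontier can move *faster* than the equation allows, since too few partners would be available. Second, at small scales each frontier is nearly the Legendre transform of the other, which turns the speed limit on one side into a lower bound on the other. Together they trap the frontier close to an exact solution, at every small scale.

## 3 The structure of stable matchings

Types lie in bounded open sets $X,Y\subset\mathbb R^d$, with $d\ge2$. The populations $\mu$ and $\nu$ are probability measures with positive densities $f\in C^\infty(X)$ and $g\in C^\infty(Y)$. A match gives utility $u(x,y)$ to $x$ and $v(x,y)$ to $y$. Both functions are continuous on $\overline X\times\overline Y$ and smooth in a neighborhood of $(X\times\overline Y)\cup(\overline X\times Y)$. Preferences are **aligned** if $u=v=U$.

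A **matching** is a probability measure $\pi$ on $\overline X\times\overline Y$ with marginals $\mu$ and $\nu$. Points of its support $\Gamma$ are **couples**, and their members are **partners**. Every type has at least one partner. The matching is **stable** if there are no couples $(x,y)$ and $(x',y')$ with
$$u(x',y)>u(x',y')\qquad\text{and}\qquad v(x',y)>v(x,y).$$

### 3.1 Stability and determinism

Preferences are **twisted on $X$** if two conditions hold at every $x\in X$. First, $\nabla_xv(x,y)\ne0$ for all $y\in\overline Y$. Second, whenever $x$ is indifferent between distinct $y_0,y_1\in\overline Y$, there is a direction $e$ with
$$e\cdot\nabla_xv(x,y_0)>0>e\cdot\nabla_xv(x,y_1),\qquad e\cdot\nabla_xu(x,y_0)>e\cdot\nabla_xu(x,y_1).\tag{1}$$
So some small change of type pleases $y_0$, displeases $y_1$, and breaks the agent's own tie in favor of $y_0$. Twist on $Y$ is defined symmetrically. For aligned preferences, the second condition says that $y\mapsto(U,\nabla_xU/|\nabla_xU|)$ is injective.

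**Example 1.** Let $X$ and $Y$ be disjoint, and let $u=-N_1(x-y)$ and $v=-N_2(x-y)$ for two smooth, strictly convex norms. These preferences need not be aligned, but they are twisted on both sides. Indeed, put $z_i=x-y_i$ and $e=z_1/N_2(z_1)-z_0/N_2(z_0)$. Then (1) follows from the inequalities $\nabla N_j(z_i)\cdot z_{1-i}<N_j(z_{1-i})$.

**Theorem 1.** *If preferences are twisted on $X$, then in any stable matching the types in $X$ with more than one partner lie on countably many Lipschitz hypersurfaces. In particular, the matching is induced by a map from $X$ to $Y$.*

### 3.2 Regularity and the flow

From now on, preferences are aligned. We call $U$ **regular** if it is twisted on both sides and satisfies the nondegeneracy condition
$$\det\begin{pmatrix}0&\nabla_yU^{\top}\\ \nabla_xU&D^2_{xy}U\end{pmatrix}\neq0\qquad\text{on }X\times Y.\tag{2}$$
Examples are $U=-|x-y|$ with $X,Y$ disjoint, and $U=x\cdot y$ with $\overline X,\overline Y$ in the open positive orthant.

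Put $c=-U$. With the greedy process in mind, we call $c(x,y)$ the **time** of a couple. Near a given pair, choose coordinates $x=(\xi,z)$ and $y=(\eta,w)$ in $\mathbb R^{d-1}\times\mathbb R$ with $c_z,c_w>0$. Define $Z(\xi,y,t)$ by $c((\xi,Z),y)=t$, so that the graph of $Z(\cdot,y,t)$ is an indifference surface of $y$.

Condition (2) says that $y\mapsto(Z_\xi,Z)$ has an invertible Jacobian matrix $J$. Hence the equations $Z=z$ and $Z_\xi=p$ locally determine $y=\mathcal Y(\xi,t,z,p)$. At this $y$, set
$$A=Z_{\xi\xi},\qquad V=Z_t=\frac1{c_z},\qquad \theta=\frac{g(y)}{f(\xi,z)\,|\det J|}.$$
These are smooth functions of $(\xi,t,z,p)$, determined by the primitives.

Suppose the agents matched at time $t$ form a smooth **frontier** $z=h(\xi,t)$. Write $Dh$ and $D^2h$ for derivatives in $\xi$. The indifference surface of each partner must be tangent to the frontier, so the partner is $\Phi_h(\xi,t)=\mathcal Y(\xi,t,h,Dh)$. Differentiating the identities $Z_\xi=Dh$ and $Z=h$ gives
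$$J\,\frac{\partial\Phi_h}{\partial(\xi,t)}=\begin{pmatrix}D^2h-A&*\\0&h_t-V\end{pmatrix}.\tag{3}$$
When $D^2h>A$ and $0<h_t<V$, the two sides therefore lose equal masses exactly when
$$h_t=\theta\,(V-h_t)\det(D^2h-A).\tag{4}$$
Being a statement of mass balance, (4) does not depend on the coordinates.

**Theorem 2.** *Let $U$ be regular and let $\pi$ be any stable matching. There are open sets $X^*\subset X$ and $Y^*\subset Y$ of full measure and a $C^\infty$ diffeomorphism $T\colon X^*\to Y^*$ with the following properties.*

1. *For every $x\in X^*$, the types $x$ and $T(x)$ are each other's only partners.*
2. *Near every point of $X^*$, the frontier is smooth and solves (4), with $D^2h>A$ and $0<h_t<V$.*

The proof is in Appendix A.2. The exceptional set cannot be dropped. The product of the one-dimensional example of ERS with a cube is a stable matching whose utilities jump across a hypersurface.

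Let $a(x)=U(x,T(x))$ and $b(y)=U(T^{-1}(y),y)$ be the realized utilities.

**Corollary 1.** *There is a smooth function $\lambda>0$ on $X^*$ such that, at each couple $(x,T(x))$,*
$$\nabla a=(1+\lambda)\nabla_xU,\qquad \nabla b=(1+\lambda^{-1})\nabla_yU,\qquad DT^{\top}\nabla_yU=\lambda\nabla_xU .$$
*Moreover, $e\cdot D^2_{xy}U\,DT\,e>0$ for every nonzero $e$ orthogonal to $\nabla a$.*

If two neighbors had the same partner, their utility gap would be governed by $\nabla_xU$. Stability multiplies that gap by $1+\lambda$, because the better agent also gets the better partner. On at least one side the multiplier is two or more. The last assertion says that sorting is positively assortative along each surface of equal utility.

The description also applies to every individual in a large finite market, away from the exceptional set.

**Corollary 2.** *Let stable matchings of finite markets, with types in $\overline X$ and $\overline Y$, converge weakly to a matching $\pi$ of $\mu$ and $\nu$. Then $\pi$ is stable. For each compact $K\subset X^*$, the maximum of $|y-T(x)|$ over their couples with $x\in K$ tends to zero.*

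### 3.3 Welfare of stable matchings

A **welfare function** is an objective $\int\Psi(U)\,d\pi$, where $\Psi$ is smooth and $\Psi'>0$. The class includes utilitarian welfare and all Atkinson objectives. Call $\pi$ **somewhere optimal** if, for some nonempty open $O\subset X$, its restriction to $O\times\overline Y$ maximizes some welfare function among measures with the same marginals.

**Theorem 3.** *There is an integer $m$, depending only on $d\geq 2$, with the following property. Fix $f$, $g$ and a regular $U$. For Lebesgue-almost every polynomial $q$ of degree at most $m$, the market with densities proportional to $e^qf$ and $g$ has no stable matching that is somewhere optimal.*

ERS show that a finite $\alpha$ already yields exact stability in finite markets without ties, and on the line when $\mu-\nu$ changes sign at most twice. By Theorem 3, passing to the limit is generically unavoidable in higher dimensions, and no other smooth choice of $\Psi$ can replace it.

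## 4 Spatial matching and other applications

Let $U=-|x-y|$. Smooth, compactly supported populations that overlap are also covered. A location cannot host both an $X$-agent and a $Y$-agent who are matched elsewhere, since they would block. So the common mass is matched on the spot, and our results apply to the excess populations on $\{f>g\}$ and $\{f<g\}$.

Consider a couple at distance $t$, with $x\in X^*$, and let $n=(x-y)/t$. By Corollary 1, $n$ is normal to the frontier, which advances at speed $1/(1+\lambda)$. Let $k_1,\dots,k_{d-1}$ be its principal curvatures, positive when the unmatched region is convex. Since $T(x)=x-tn$, the matrix $DT$ has eigenvalues $1+tk_i$ on the tangent plane. These are positive by Corollary 1, and the remaining eigenvalue is $-\lambda$. Mass balance reads
$$f(x)=g(y)\,\lambda\prod_i(1+tk_i).$$

Now put $\ell=t/2$. The midpoints of the couples form a parallel surface with curvatures $\kappa_i=k_i/(1+\ell k_i)$. Its normal speed with respect to $\ell$ is $\mathcal V=(1-\lambda)/(1+\lambda)$. Since $1+tk_i=(1+\ell\kappa_i)/(1-\ell\kappa_i)$, taking logarithms gives the following.

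**Corollary 3.** *In a spatial market, at every point of $X^*$, the matrix $DT$ has one negative and $d-1$ positive eigenvalues. The surface of midpoints moves by*
$$\operatorname{artanh}\mathcal V=\sum_{i=1}^{d-1}\operatorname{artanh}(\ell\kappa_i)+\frac12\log\frac{g(y)}{f(x)} .$$
*If $d=2$ and the densities are equal constants, this is curve-shortening flow in the time $\ell^2/2$.*

The order reversal that ERS find on the line thus survives in exactly one direction, which the market selects.

### 4.1 Discussion

*Identification.* Let $U=-N(x-y)$ for an unknown norm whose unit sphere is smooth and positively curved. By Corollary 1, $\nabla N$ is a left eigenvector of $DT$ with eigenvalue $-\lambda$, and $DT$ has no other negative eigenvalue. A single observed matching therefore reveals the marginal rates of substitution between attributes at almost every couple.

*Scope.* We prove smoothness only for aligned preferences, and we do not bound the dimension of the exceptional set. Without alignment there is no common clock, and our argument does not go beyond Theorem 1.

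## References

Bogachev, V. I. and A. V. Kolesnikov (2009). Mass transport generated by a flow of Gauss maps. *J. Funct. Anal.* 256.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. *Comm. Pure Appl. Math.* 44.

Caffarelli, L. A. (1992). The regularity of mappings with a convex potential. *J. Amer. Math. Soc.* 5.

Calder, J. and C. K. Smart (2020). The limit shape of convex hull peeling. *Duke Math. J.* 169.

Champion, T., L. De Pascale and P. Juutinen (2008). The ∞-Wasserstein distance: local solutions and existence of optimal transport maps. *SIAM J. Math. Anal.* 40.

Chiappori, P.-A., R. McCann and B. Pass (2016). Multidimensional matching. arXiv:1604.05771.

Crandall, M. G., H. Ishii and P.-L. Lions (1992). User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27.

De Philippis, G. and A. Figalli (2015). Partial regularity for optimal transport maps. *Publ. Math. IHÉS* 121.

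Echenique, F., J. Root and F. Sandomirskiy (2024). Stable matching as transport: a welfarist perspective on market design. arXiv:2402.13378.

Figalli, A. and Y.-H. Kim (2010). Partial regularity of Brenier solutions of the Monge–Ampère equation. *Discrete Contin. Dyn. Syst.* 28.

Galichon, A., O. Ghelfi and M. Henry (2023). Stable and extremely unequal. *Economics Letters* 226.

Gangbo, W. and R. J. McCann (1996). The geometry of optimal transportation. *Acta Math.* 177.

Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. *Econometrica* 89.

Hoffman, C., A. E. Holroyd and Y. Peres (2006). A stable marriage of Poisson and Lebesgue. *Ann. Probab.* 34.

Krylov, N. V. (1987). *Nonlinear Elliptic and Parabolic Equations of the Second Order.* Reidel.

Lieberman, G. M. (1996). *Second Order Parabolic Differential Equations.* World Scientific.

Ma, X.-N., N. S. Trudinger and X.-J. Wang (2005). Regularity of potential functions of the optimal transportation problem. *Arch. Ration. Mech. Anal.* 177.

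Pęski, M. (2011). Smooth stable matching. Working paper.

Savin, O. (2007). Small perturbation solutions for elliptic equations. *Comm. Partial Differential Equations* 32.

Tso, K. (1985). On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations. *Comm. Partial Differential Equations* 10.

Villani, C. (2009). *Optimal Transport: Old and New.* Springer.

Wang, Y. (2013). Small perturbation solutions for parabolic equations. *Indiana Univ. Math. J.* 62; arXiv:1111.5888.

## A Proofs

### A.1 Proof of Theorem 1

Let $E$ be the set of triples $(x,y_0,y_1)$ in which $y_0\ne y_1$ are partners of $x\in X$ and $u(x,y_0)\ge u(x,y_1)$. We show that each triple in $E$ has a neighborhood $N$ and a nonempty open cone $K$ such that no two triples $(x,y_0,y_1)$ and $(x',y_0',y_1')$ in $E\cap N$ satisfy $x'-x\in K$. The first coordinates of $E\cap N$ then lie on a Lipschitz hypersurface. Countably many such $N$ cover $E$, which proves the theorem.

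Suppose first that the inequality between utilities is strict at the given triple. Choose $e$ with $e\cdot\nabla_xv(x,y_0)>0$ there. Take $N$ small and $K$ a narrow cone around $e$. If $x'-x\in K$, then $v(x',y_0)>v(x,y_0)$ and $u(x',y_0)>u(x',y_1')$. So $(x',y_0)$ blocks.

If equality holds at the given triple, take $e$ from (1). For small $N$ and narrow $K$, the relation $x'-x\in K$ implies $v(x',y_0)>v(x,y_0)$, $v(x,y_1')>v(x',y_1')$, and
$$u(x',y_0)-u(x,y_0)>u(x',y_1')-u(x,y_1').$$
By the first two inequalities and stability, $u(x',y_0)\le u(x',y_1')$ and $u(x,y_1')\le u(x,y_0)$. Their sum contradicts the third. ∎

### A.2 Proof of Theorem 2

Besides standard facts about viscosity solutions and Schauder estimates, we use two published results.

**(K)** (Krylov, 1987, Appendix 2, Theorem 1.) A continuous function that is convex in $\xi$ and monotone in $t$ has, at almost every point, an expansion of second order in $\xi$ and first order in $t$, with remainder $o(|\Delta\xi|^2+|\Delta t|)$.

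**(W)** (Wang, 2013, Theorem 1.1.) Let $F$ be a nondecreasing function of symmetric matrices with $F(0)=0$. Suppose $\|F\|_{C^2}\le K$ and $DF\ge K^{-1}I$ on matrices of norm at most $2$. There are $\delta_0,C_0>0$, depending only on $K$ and the dimension, such that every continuous viscosity solution of $S_t=F(D^2S)$ on $B_1\times(-1,0]$ with $|S|\le\delta_0$ has parabolic $C^{2,1/2}$ norm at most $C_0$ on $B_{1/2}\times(-1/4,0]$.

For a positive definite matrix $M$, put
$$G_\theta(M)=\frac{\theta\det M}{1+\theta\det M},$$
and put $G_\theta(M)=0$ for other symmetric matrices. This function is continuous and nondecreasing, and
$$G_\theta(M)+G_{1/\theta}(M^{-1})=1\qquad(M>0).\tag{5}$$
When $D^2h>A$, equation (4) reads $h_t=V\,G_\theta(D^2h-A)$.

The *times of an agent* are the times of the couples containing that agent. Stability says that $c(x',y)\ge\min\{c(x,y),c(x',y')\}$ for any two couples. In particular:

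**(S)** If $(x,y)$ is a couple and $c(x',y)<c(x,y)$, then all times of $x'$ are at most $c(x',y)$.

Call a couple in $X\times Y$ *exclusive* if neither member has another partner. By Theorem 1, $\pi$-almost every couple is exclusive. Fix such a couple $\omega_0=(x_0,y_0)$, with time $t_0$ and $x_0=(\xi_0,z_0)$, in coordinates as in Section 3.2. Since $\Gamma$ is compact, any couple with a member close to $x_0$ or to $y_0$ is close to $\omega_0$. All statements below concern sufficiently small neighborhoods.

#### The frontier and its speed limit

**Lemma 1.** *Near $(\xi_0,t_0)$ there is a Lipschitz function $h$ with $h(\xi_0,t_0)=z_0$, nondecreasing in $t$, such that $h+C|\xi|^2$ is convex in $\xi$ for some $C$. It has the following properties.*

1. *All times of $(\xi,z)$ are below $t$ if $z<h(\xi,t)$, and above $t$ if $z>h(\xi,t)$. Hence $z=h(\xi,t)$ whenever $t$ is a time of $(\xi,z)$.*
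2. *The agent $(\xi,h(\xi,t))$ belongs to a couple of time at most $t$, which we call a supporting couple.*
3. *If $y$ has time $s$, then $Z(\cdot,y,s')\le h(\cdot,s')$ for all $s'\le s$.*

*Proof.* Let $c_z\ge\gamma>0$ near $\omega_0$. If $z'<z$, and $t'$ and $t$ are times of $(\xi,z')$ and $(\xi,z)$, then (S) gives
$$t'\le t-\gamma(z-z').\tag{6}$$
Fix a small $\delta>0$. By (6) and compactness of $\Gamma$, for $(\xi,t)$ near $(\xi_0,t_0)$, all times of $(\xi,z_0-\delta)$ are below $t$ and all times of $(\xi,z_0+\delta)$ are above $t$. Let $h(\xi,t)$ be the largest $z\in[z_0-\delta,z_0+\delta]$ such that $(\xi,z)$ has a time at most $t$.

Monotonicity and properties 1 and 2 follow from the definition and (6). Using smaller $\delta$ shows that $h$ is continuous at $(\xi_0,t_0)$, so supporting couples are close to $\omega_0$. Agents strictly between $h(\xi,t)$ and $h(\xi,t')$ have times between $t$ and $t'$. By (6), $h$ is therefore $\gamma^{-1}$-Lipschitz in $t$.

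For property 3, an agent $x'$ just below the graph of $Z(\cdot,y,s')$ has $c(x',y)<s'\le s$. By (S), its times are below $s'$.

Finally, if a supporting couple at $(\xi,t)$ has partner $y$ and time $s$, then
$$h(\cdot,t)\ge h(\cdot,s)\ge Z(\cdot,y,s),\qquad\text{with equality at }\xi .\tag{7}$$
Since $Z_{\xi\xi}$ is bounded, $h+C|\xi|^2$ is convex in $\xi$. Hence $h$ is locally Lipschitz in $\xi$ as well. ∎

The same construction on the other side gives a frontier $w=k(\eta,t)$. The next proof adapts the sliding argument behind the parabolic maximum principle of Tso (1985).

**Lemma 2.** *Suppose a smooth $\varphi$ touches $h$ from above at $(\xi_1,t_1)$, and $\varphi_t>0$ there. Then a supporting couple has time $t_1$ and partner $\Phi_\varphi(\xi_1,t_1)$, and*
$$\varphi_t\le V\,G_\theta(D^2\varphi-A)\qquad\text{at }(\xi_1,t_1).$$

*Proof.* Since $\varphi_t>0$, we have $h(\xi_1,s)<h(\xi_1,t_1)$ for $s<t_1$. By (7), the supporting couple has time $t_1$, and $Z(\cdot,y,t_1)$ touches $\varphi(\cdot,t_1)$ from below. This identifies the partner.

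Adding a quartic, we may assume that the touching is strict on a small closed ball $B$ around $(\xi_1,t_1)$. For small $\delta>0$, let
$$\Omega=\{h>\varphi-\delta\}\cap B,\qquad \Omega'=\{h\ge\varphi-\delta\}\cap B.$$
These sets lie in the interior of $B$ and shrink to $(\xi_1,t_1)$ as $\delta\to0$. For all but countably many $\delta$ they have the same positive measure. We use only such $\delta$.

Let $E=\{(\xi,h(\xi,t)):(\xi,t)\in\Omega\}$. The function $h$ is monotone and Lipschitz in $t$, and equals $\varphi-\delta$ on $\partial\Omega$. Hence
$$|E|=\int_\Omega h_t=\int_\Omega\varphi_t .$$

For almost every $x=(\xi,z)\in E$, the equation $h(\xi,s)=z$ has just one solution $s$. Any partner $y$ of such an $x$ has $c(x,y)=s$, and so $Z(\xi,y,s)>\varphi(\xi,s)-\delta$. Among the points of $B$ where $Z(\cdot,y,\cdot)\ge\varphi-\delta$, take one with the least time. By property 3 it belongs to $\Omega'$, so it is interior to $B$. At this first contact,
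$$Z=\varphi-\delta,\qquad Z_\xi=D\varphi,\qquad Z_{\xi\xi}\le D^2\varphi,\qquad Z_t\ge\varphi_t .$$
Thus $y\in\Phi_{\varphi-\delta}(\Omega'')$, where $\Omega''$ is the part of $\Omega'$ on which $D^2\varphi\ge A$ and $\varphi_t\le V$, with coefficients evaluated along $\varphi-\delta$.

It follows that $0<\mu(E)\le\nu(\Phi_{\varphi-\delta}(\Omega''))$. Bound the right side by the area formula and (3), divide by $|\Omega|$, and let $\delta\to0$. At $(\xi_1,t_1)$ we obtain $D^2\varphi\ge A$, $\varphi_t\le V$, and
$$\varphi_t\le\theta\,(V-\varphi_t)\det(D^2\varphi-A).$$
This rearranges to the claim. ∎

#### Magnifying a couple

Let $\omega=(\hat x,\hat y)$ be a couple near $\omega_0$, with time $\hat t$. Translate $\xi$, $\eta$ and $t$ so that they vanish at $\omega$, and replace the last coordinates by
$$z=c(x,\hat y)-\hat t,\qquad w=c(\hat x,y)-\hat t .$$
The translated time becomes $z+w+R(x,y)$, where $R$ vanishes if $x=0$ or $y=0$. By (2), $R_{\xi\eta}(0,0)$ is invertible. A linear change of $\eta$ makes it equal to $-I$.

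These *normal coordinates* depend smoothly on $\omega$. They preserve vertical lines and their orientation, so Lemmas 1 and 2 hold in them for the same frontiers. Let $\theta_\omega$ be the ratio of the densities of $\nu$ and $\mu$ at the origin in these coordinates.

To view the market *at scale $r$*, divide $\xi,\eta$ by $r$ and $z,w,t$ by $r^2$. On bounded sets, uniformly in $\omega$,
$$c=z+w-\xi\cdot\eta+O(r),\qquad Z=t-w+\xi\cdot\eta+O(r),$$
with the same bounds for derivatives. Hence
$$A=O(r),\qquad V=1+O(r),\qquad\theta=\theta_\omega(1+O(r)).\tag{8}$$
On the other side, $1/\theta_\omega$ replaces $\theta_\omega$. Below we write $\theta$ for the constant $\theta_\omega$, and $h,k$ for the rescaled frontiers. Properties 1 and 3, applied to $\omega$, give
$$h(0,0)=0\le h(\xi,0).\tag{9}$$

Let $Q_\rho=\{|\xi|<\rho,\ |t|<\rho^2\}$. Let $\mathcal S_\theta(Q_\rho)$ be the class of continuous viscosity subsolutions of $S_t=G_\theta(D^2S)$ on $Q_\rho$ that are convex in $\xi$, and nondecreasing and $1$-Lipschitz in $t$. Constants $C$ do not depend on $\omega$ or $r$.

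**Lemma 3.** *Fix $\Lambda$ and let $r$ be small. Suppose that $|h|,|k|\le\Lambda$ on $\overline Q_9$, and that $h(\xi,t-1)<h(\xi,t)$ and $k(\eta,t-1)<k(\eta,t)$ on $Q_8$. Then there are $h^-\in\mathcal S_\theta(Q_8)$ and $k^-\in\mathcal S_{1/\theta}(Q_8)$ within $Cr$ of $h$ and $k$. In addition:*

*(a) We have $h(\xi,t)+k(\eta,t)\ge t+\xi\cdot\eta-Cr$ whenever $(\xi,t),(\eta,t)\in Q_8$.*

*(b) For each $(\xi,t)\in Q_7$ there is $\eta$ such that $h(\xi',t)\ge h(\xi,t)+\eta\cdot(\xi'-\xi)-Cr$ for all $|\xi'|<8$. If $|\eta|<8$, then also $h(\xi,t)+k(\eta,t)\le t+\xi\cdot\eta+Cr$.*

*Proof.* We first show that partners stay bounded after rescaling. Consider a couple $((\xi,z),y)$ of time $s$, with $|\xi|\le8$ and $|s|<81$. The function $Z(\cdot,y,s)$ lies below $h(\cdot,s)$ and agrees with it at $\xi$. Its second derivatives in $\xi$ are bounded, since rescaling preserves them. So $Z$ and $Z_\xi$ are bounded at $\xi$.

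Before rescaling, the arguments of $\mathcal Y$ are therefore $O(r)$. Hence $y=O(r)$ and $w=s-z-R(x,y)=O(r^2)$. After rescaling, $y$ is bounded, and (8) applies. The same holds with the sides exchanged.

By (7) and the hypothesis, a supporting couple at $(\xi,t)\in Q_8$ has time $s\in(t-1,t]$, so it is one of these couples. The arguments of Lemma 1 now show that, on $Q_8$, $h$ is $(1+Cr)$-Lipschitz in $t$ and $h+Cr|\xi|^2$ is convex in $\xi$. Lemma 2 and (8) give
$$h_t\le(1+Cr)\,G_\theta(D^2h+CrI)$$
in the viscosity sense. Thus we may take
$$h^-(\xi,t)=h\big(\xi,t/(1+Cr)\big)+Cr|\xi|^2,$$
and define $k^-$ in the same way.

For (a), agents just above the two frontiers have times greater than $t$. By stability, the value of $c$ between them exceeds $t$. Now let them approach the frontiers.

For (b), take a supporting couple, with partner $(\eta,w)$ and time $s$. The first inequality follows from (7). For the second, note that $w=k(\eta,s)$. Therefore
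$$h(\xi,t)+k(\eta,t)\le h(\xi,t)+w+(1+Cr)(t-s)\le t+\xi\cdot\eta+Cr .\qquad∎$$

The last line allows the frontiers to lose contact, but bounds the gap between them by $O(r)$.

A *model polynomial* is a function
$$P(\xi,t)=p_0+p\cdot\xi+\tfrac12\xi\cdot M\xi+G_\theta(M)\,t,\qquad M>0.$$
Its dual is $P^*(\eta,t)=t+\max_\xi\{\xi\cdot\eta-P(\xi,t)\}$. We call $\omega$ *$\varepsilon$-flat at scale $r$*, with polynomial $P$, if $|h-P|\le\varepsilon$ and $|k-P^*|\le\varepsilon$ on $\overline Q_9$.

**Lemma 4.** *For $\pi$-almost every couple there is a model polynomial $P$, with $p_0=0$ and $p=0$, such that $h\to P$ and $k\to P^*$ uniformly on $\overline Q_9$ as $r\to0$.*

*Proof.* Countably many neighborhoods as in Lemma 1 cover the exclusive couples. Work in one of them, before rescaling. Consider the points $(\xi,t)$ at which $h$ has no expansion as in (K), or at which $h_t=0$. The Lipschitz map $(\xi,t)\mapsto(\xi,h)$ has Jacobian $h_t$, so it sends this set to a null set. The same holds for $k$.

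Hence, at almost every couple, both frontiers have expansions with positive time derivatives. By (9) and its counterpart for $k$, the rescaled frontiers converge to
$$\tfrac12\xi\cdot M\xi+\sigma t\qquad\text{and}\qquad\tfrac12\eta\cdot N\eta+\tau t,\qquad\sigma,\tau>0.$$

Lemma 3 applies for small $r$. Uniform limits of subsolutions are subsolutions, so $\sigma\le G_\theta(M)$ and $\tau\le G_{1/\theta}(N)$. In particular, $M,N>0$.

In the limit, (a) at $\xi=\eta=0$ gives $\sigma+\tau=1$, and (a) at $t=0$ gives $N\ge M^{-1}$. For small $\xi$, the vector $\eta$ in (b) tends to $M\xi$, and (b) gives $N\le M^{-1}$. By (5), the bounds on $\sigma$ and $\tau$ are both equalities. ∎

#### Improvement of flatness

**Lemma 5.** *Let $\varepsilon$ and $r$ be small, and let $\omega$ be $\varepsilon$-flat at scale $r$ with $\|M-I\|\le1/10$. Then Lemma 3 applies, and*
$$h^+(\xi,t)=t+\max_{|\eta|\le6}\{\xi\cdot\eta-k^-(\eta,t)\}$$
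*is within $Cr$ of $h$ on $Q_2$. Moreover, some continuous viscosity solution $W$ of $W_t=G_\theta(D^2W)$ is within $Cr$ of $h$ on $Q_2$.*

*Proof.* Evaluating (9) at $\xi=0$ and on $|\xi|=\sqrt\varepsilon$ gives
$$|p_0|\le\varepsilon,\qquad|p|\le3\sqrt\varepsilon.\tag{10}$$
The time coefficients of $P$ and $P^*$ are bounded away from zero, so Lemma 3 applies.

Let $(\xi,t)\in Q_2$. By flatness, the vector $\eta$ in (b) and every maximizer in the definition of $h^+$ lie within $C\sqrt{\varepsilon+r}$ of $DP(\xi)$. They thus have norm below $3$. Now (a) and (b) give $|h^+-h|\le Cr$.

The function $h^+$ is continuous. It is nondecreasing in $t$ because $k^-$ is $1$-Lipschitz in $t$. By convex duality,
$$k^-(\eta,t)=t+\sup_{\xi\in\mathbb R^{d-1}}\{\xi\cdot\eta-h^+(\xi,t)\}\qquad(|\eta|\le6).\tag{11}$$

*A lower bound on the speed.* Suppose a smooth $\varphi$ touches $h^+$ from below at $(\xi_1,t_1)\in Q_2$, with $D^2\varphi>0$ there. Then $\eta_1=D\varphi(\xi_1,t_1)$ is a subgradient of $h^+(\cdot,t_1)$. It is therefore a maximizer in the definition of $h^+$, and $|\eta_1|<3$.

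At $(\eta_1,t_1)$, the concave problem (11) has the unique maximizer $\xi_1$. For nearby $(\eta,t)$, its maximizers are thus near $\xi_1$. It follows that the smooth function
$$\varphi^*(\eta,t)=t+\max_{\xi\text{ near }\xi_1}\{\xi\cdot\eta-\varphi(\xi,t)\}$$
touches $k^-$ from above at $(\eta_1,t_1)$. There $\varphi^*_t=1-\varphi_t$ and $D^2\varphi^*=(D^2\varphi)^{-1}$. Since $k^-$ is a subsolution, (5) gives
$$\varphi_t\ge G_\theta(D^2\varphi)\qquad\text{at }(\xi_1,t_1).\tag{12}$$

*Perron's method.* Define
$$W=\sup\{S\in\mathcal S_\theta(Q_2):S\le h^+\}.$$
The family contains $h^--Cr$, so $|W-h|\le Cr$. Convexity and the conditions in $t$ pass to the supremum, so $W$ is continuous. It is a subsolution by Crandall, Ishii and Lions (1992, Lemma 4.2).

Suppose $W$ is not a supersolution. Then some $\varphi$ touches it from below at a point $(\xi_1,t_1)$ where $\varphi_t<G_\theta(D^2\varphi)$. Since $W$ is nondecreasing in $t$, we have $\varphi_t\ge0$. Thus $G_\theta(D^2\varphi)>0$, and so $D^2\varphi>0$. By (12), $W<h^+$ at this point.

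Consider
$$\psi=\varphi+\delta-\gamma\big(|\xi-\xi_1|^2+|t-t_1|^2\big).$$
Choose $\gamma>0$, a ball $B$ around $(\xi_1,t_1)$, and $\delta>0$ small, in this order. On $B$, the function $\psi$ is then convex in $\xi$, lies below $h^+$, and satisfies $\psi_t<G_\theta(D^2\psi)<1$. Near $\partial B$ it lies below $W$.

Let $S=\max\{W,\psi\}$ on $B$ and $S=W$ elsewhere. This function has all the required properties except, possibly, monotonicity in $t$. Put
$$\overline S(\xi,t)=\max_{s\le t}S(\xi,s).$$
Then $\overline S$ is convex in $\xi$, and nondecreasing and $1$-Lipschitz in $t$. It lies below $h^+$ because $h^+$ is nondecreasing.

It is also a subsolution. Where $\overline S=S$, a test function from above also touches $S$. Where $\overline S>S$, the function $\overline S(\xi,\cdot)$ is constant on an interval ending at $t$, so a test function has time derivative at most $0\le G_\theta$.

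So $\overline S$ belongs to the family and exceeds $W$ at $(\xi_1,t_1)$, a contradiction. ∎

**Lemma 6.** *There are $\rho,\varepsilon_0\in(0,1)$ and $C$ with the following property. Let $\varepsilon\le\varepsilon_0$ and $r\le\varepsilon_0\varepsilon$. If $\omega$ is $\varepsilon$-flat at scale $r$ with $\|M-I\|\le1/10$, then it is $\rho^{1/4}\varepsilon$-flat at scale $\rho r$, with a matrix $M'$ satisfying $\|M'-M\|\le C\varepsilon$.*

*Proof.* For small $\varepsilon_0$, Lemma 5 gives $|W-P|\le2\varepsilon$ on $Q_2$. The function $(W-P)/\beta$ solves the equation with operator
$$F(N)=\beta^{-1}\big(G_\theta(M+\beta N)-G_\theta(M)\big).$$
For all small $\beta$, these operators satisfy the assumptions of (W) with the same $K$. Apply (W) on $B_1\times(-7/8,1/8]$ with $\beta=2\varepsilon/\delta_0$. The parabolic $C^{2,1/2}$ norm of $W-P$ on $Q_{1/4}$ is then at most $C\varepsilon$.

Let $P'$ be the parabolic Taylor polynomial of $W$ at the origin. It is a model polynomial, because $W$ is a classical solution there, and $\|M'-M\|\le C\varepsilon$. For $\rho<1/80$,
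$$|h-P'|,\ |h^+-P'|\le e:=C\varepsilon\rho^{5/2}+Cr\qquad\text{on }\overline Q_{20\rho}.$$
Enlarge $C$ so that also $|k-k^-|\le e$. Choose $\rho$, and then $\varepsilon_0$, so small that $2e\le\rho^{9/4}\varepsilon$.

As in (10), the linear coefficient of $P'$ has norm at most $3\sqrt e\le3\rho\sqrt{\varepsilon_0}$. For $(\eta,t)\in\overline Q_{9\rho}$ and small $\varepsilon_0$, the function $\xi\cdot\eta-P'$ is therefore maximized in $|\xi|\le11\rho$. On $|\xi|=20\rho$ it falls short of its maximum by more than $2e$.

By concavity, the supremum in (11) is attained in $|\xi|\le20\rho$. Hence $|k^--(P')^*|\le e$ and $|k-(P')^*|\le2e$ on $\overline Q_{9\rho}$. Passing to scale $\rho r$ divides both errors by $\rho^2$. ∎

#### Conclusion of the proof

Let $\omega_0$ be an exclusive couple at which Lemma 4 holds. After a linear change of $\xi$, we may assume that $M=I$. Fix $\varepsilon\le\varepsilon_0$ with $C\varepsilon\sum_{j\ge0}\rho^{j/4}\le1/10$. Then fix $r\le\varepsilon_0\varepsilon$ such that $\omega_0$ is $\varepsilon/2$-flat at scale $r$.

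The frontiers are continuous, and the normal coordinates and $\theta_\omega$ depend continuously on $\omega$. So every couple $\omega$ sufficiently near $\omega_0$ is $\varepsilon$-flat at scale $r$, with $M=I$. By Lemma 6 and induction, it is $\rho^{j/4}\varepsilon$-flat at scale $\rho^jr$ for every $j$, with matrices within $1/10$ of $I$.

Undo the scaling and sum the differences between successive polynomials. They converge to a model polynomial $P_\omega$ with
$$|h-P_\omega|\le C'\big(|\xi|+|t|^{1/2}\big)^{9/4}$$
in a fixed neighborhood of the origin, where $C'$ does not depend on $\omega$. By (9), $P_\omega$ has no constant term and no term linear in $\xi$. At the origin of normal coordinates, $A=0$, $V=1$ and $|\det J|=1$. So the coefficients of this expansion satisfy (4), with $D^2h>A$ and $0<h_t<V$.

Return to the original coordinates. We have shown that $h$ has such an expansion, with uniform bounds, at every point $(\xi,t)$ that comes from a couple near $\omega_0$.

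In fact every $(\xi,t)$ near $(\xi_0,t_0)$ comes from such a couple. Its supporting couple has a time $s\le t$ with $h(\xi,s)=h(\xi,t)$. The expansion at $(\xi,s)$ has a positive time derivative, which forces $s=t$.

Uniform expansions at all points place $h$ in the parabolic class $C^{2,1/4}$, and $h$ solves (4) classically. The equation is smooth and strictly parabolic where $D^2h>A$. Difference quotients and interior Schauder estimates (Lieberman, 1996) give $h\in C^\infty$.

Since $h_t>0$, the equation $h(\xi,t)=z$ defines a smooth time $t(x)$. By properties 1 and 3, the only partner of an agent $x$ near $x_0$ is $T(x)=\Phi_h(\xi,t(x))$. By (3), $T$ is a local diffeomorphism. All partners of agents near $y_0$ are near $x_0$, so these couples are again exclusive.

Let $X^*$ be the union of the resulting neighborhoods of $x_0$, over all such $\omega_0$, and let $Y^*=T(X^*)$. Both sets are open and of full measure. Exclusivity makes $T$ well defined and injective. ∎

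### A.3 Proofs of Corollaries 1 and 2

*Proof of Corollary 1.* We have $a=-t(x)$, $\nabla t=(-Dh,1)/h_t$ and $\nabla_xc=(-Dh,1)/V$. So the first identity holds with $\lambda=V/h_t-1>0$. The other two follow by applying the chain rule to $a$ and $b$.

For the last assertion, take a curve $x(s)$ on a frontier, with $x'(0)=e$. Since $D^2h>A$, the function $s'\mapsto U(x(s'),T(x(s)))$ has a nondegenerate maximum at $s'=s$. Differentiating its first-order condition in $s$ gives $e\cdot D^2_{xy}U\,DT\,e>0$. ∎

*Proof of Corollary 2.* Every couple of $\pi$ is a limit of couples of the finite markets. Since blocking is an open condition, $\pi$ is stable.

Let $(x,y)$ be a limit of couples along a subsequence, with $x\in X^*$, and let $s=c(x,y)$. By compactness, it suffices to show that $y=T(x)$. Passing to the limit in the stability inequalities gives, for all $x'$ near $x$,
$$c(x',y)\ge\min\{s,t(x')\},\qquad c(x,T(x'))\ge\min\{s,t(x')\}.$$
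Since $\nabla_xc\ne0$, the first inequality fails for some $x'$ if $s<t(x)$, and the second fails for some $x'$ if $s>t(x)$. So $s=t(x)$.

If $y\ne T(x)$, twist gives a direction in which $c(\cdot,y)$ decreases and $c(\cdot,T(x))$ increases. By Corollary 1, $t(\cdot)$ also increases in this direction. This violates the first inequality. ∎

### A.4 Proof of Theorem 3

Suppose the market with densities $\beta e^qf$ and $g$, where $\beta$ is the normalizing constant, has a stable matching that is somewhere optimal. The set $X^*$ is open and dense, and restrictions of optimal plans are optimal. So we may take $O$ to be a small ball with closure in $X^*$.

By Kantorovich duality (Villani, 2009, Theorem 5.10), there is a Lipschitz function $p$ on $O$ with
$$p(x')-p(x)\ge\Psi\big(U(x',T(x))\big)-\Psi\big(U(x,T(x))\big)\qquad(x,x'\in O).$$
Together with Corollary 1, this gives, almost everywhere,
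$$\nabla p=\Psi'(a)\,\nabla_xU=\frac{\Psi'(a)}{1+\lambda}\,\nabla a .$$
The right side is smooth and $\nabla a\ne0$. Hence $p$ is locally a smooth function of $a$, and so is $\lambda$.

Cover $X\times Y$ by countably many charts as in Section 3.2. These charts, and the functions $V$ and $\mathcal Y$, depend only on $U$. In one of them, near some point $(\xi_1,t_1)$, the frontier satisfies
$$h_t=\sigma(t)\,V(\xi,t,h,Dh)$$
for a smooth function $\sigma$ of one variable.

Differentiate this equation repeatedly. The derivatives of $h$ at $(\xi_1,t_1)$ up to order $m+2$ become smooth functions of the point $(\xi_1,t_1)$, the purely spatial derivatives of $h$ up to order $m+2$, and the derivatives of $\sigma$ up to order $m+1$.

Mass balance gives
$$\beta\,e^{q(\xi,h)}f(\xi,h)\,h_t=g(\Phi_h)\left|\det\frac{\partial\Phi_h}{\partial(\xi,t)}\right|.$$
So the derivatives of $q$ up to order $m$ at one point are smooth functions of the same data and of $\beta$, on the open set where both sides are positive. These derivatives determine the polynomial $q$.

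The exceptional polynomials therefore lie in countably many smooth images of open sets of dimension
$$d+\binom{m+d+1}{d-1}+(m+2)+1 .$$
Since $d\ge2$, this number is $O(m^{d-1})$. The space of polynomials has dimension $\binom{m+d}{d}$, which grows like $m^d$. For large $m$, the exceptional polynomials form a null set. ∎
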